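\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\lp}{\operatorname{LP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Success Amplification for\\ Truthful Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider randomized truthful auctions that sell $m$ indivisible items to $n$ bidders with combinatorial valuations. The failure probability of a randomized approximation algorithm can be made exponentially small by running it several times and keeping the best output. Doing the same to a mechanism destroys its truthfulness. The known randomized truthful auctions therefore come with guarantees in expectation, or with a failure probability that is only polynomially small. We show that exponential amplification is nevertheless possible.

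Our first result is a black-box amplification theorem for complement-free bidders. Every universally truthful mechanism that is an $\alpha$-approximation in expectation can be converted into a universally truthful mechanism that is an $O(\alpha^2\log^2(1/\varepsilon))$-approximation with probability $1-\varepsilon$. In particular, for subadditive bidders a ratio of $\poly(\log\log m)$ is achievable with probability $1-o(1)$.

Our second result is for arbitrary monotone valuations. We give a universally truthful $O(\sqrt m)$-approximation that makes polynomially many queries and fails with probability at most $2^{-\sqrt m}$. The exponent of the ratio is optimal even without incentive constraints. The best previous failure probability at this ratio was $O(\log m/\sqrt m)$.
\end{abstract}

\section{Introduction}

Randomization is the main tool for reconciling incentives with tractability in combinatorial auctions. Such an auction has a set $M$ of $m$ items and a set $N$ of $n$ bidders. Bidder $i$ has a private valuation $v_i:2^M\to\mathbb R_{\ge0}$, which is monotone and has $v_i(\emptyset)=0$. His profit is his value minus his payment. The welfare of an allocation $(S_1,\dots,S_n)$ is $\sum_i v_i(S_i)$, and $\opt$ is the largest possible welfare. A mechanism learns about the valuations through value queries and demand queries.\footnote{A value query returns $v_i(S)$ for a given $S$. A demand query returns a set maximizing $v_i(S)-\sum_{j\in S}p_j$ for given item prices.} We want a mechanism that makes polynomially many queries and has two properties:
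\begin{enumerate}
\item \textbf{Universal Truthfulness:} For every outcome of the mechanism's coins and all reports of the other bidders, each bidder maximizes his profit by reporting his true valuation.
\item \textbf{Reliable Approximation:} For every valuation profile, the welfare is at least $\opt/\alpha$ with probability at least $1-\varepsilon$.
\end{enumerate}
Throughout, truthfulness includes the usual requirements that payments are non-negative and that a truthful bidder has non-negative profit.

Without the first property, $\varepsilon$ hardly matters, since one can repeat the algorithm and keep the best allocation. With it, repetition is unavailable. For example, giving a single item for free to a random bidder is universally truthful. Doing this twice and keeping the better outcome rewards whoever exaggerates the most. Yet a spectrum auction is held only once, and a good expectation is little comfort to a seller who gets almost no welfare half of the time.

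\emph{This paper asks whether the success probability of a truthful auction can be amplified.} More precisely, can $\varepsilon$ be made exponentially small while the ratio grows only with $\log(1/\varepsilon)$? We answer this in the affirmative.

\subsection*{Solution Concept and Related Work}

The question goes back to the first universally truthful mechanisms for the problem, due to Dobzinski, Nisan and Schapira \cite{DNS}. With probability $1-\varepsilon$, they obtain a ratio of $O(\sqrt m)\cdot\poly(1/\varepsilon)$ for general valuations and $O(\log^2m)\cdot\poly(1/\varepsilon)$ for XOS valuations.\footnote{A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if it is a maximum of non-negative additive functions. Submodular valuations are XOS, and XOS valuations are subadditive.} Dobzinski \cite{Dob07} then introduced a framework whose purpose is to reduce the failure probability. For general valuations it gives an $O(\sqrt m)$-approximation that fails with probability $O(\log m/\sqrt m)$. To our knowledge this bound has not been improved, and no general amplification method was known. The ratio itself is essentially final, since a ratio of $m^{1/2-\delta}$ requires exponential communication even without incentives \cite{Nis02,NS06}.

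For complement-free bidders, a long line of work improved the ratio \emph{in expectation} \cite{Dob07,KV12,Dob16,AS19,AKS21,RS26}. The current records are $O((\log\log m)^3)$ for subadditive valuations, by Assadi, Kesselheim and Singla \cite{AKS21}, and $O(\log\log m)$ for XOS valuations, by Rubinstein and Singla \cite{RS26}. These mechanisms choose at random between selling the grand bundle $M$ and posting item prices. Their analyses give no guarantee when the choice is wrong, which happens with constant probability.

At the other extreme, $\varepsilon=0$, the best published ratios are $O(m/\log m)$ for general valuations and $O(\sqrt{m/\log m})$ for subadditive ones \cite{QW24}.

A counting argument resembling ours appears in a paper that does not deal with incentives. In their study of market equilibria with bundles, Dobzinski, Feldman, Talgam-Cohen and Weinstein \cite{DFTW} introduce \emph{high-demand priced bundlings}. They deliberately sell few bundles, each of which is profitable for at least as many consumers as there are bundles. A counting argument then forces a sale: however the consumers behave, they cannot all be diverted elsewhere. Our argument concerns reliability rather than market clearance. We aim for a small quota of welfare, for which there is far more demand than earlier sales can block. The surplus demand pays for many fresh attempts at the quota, and these attempts take the place of repetition.

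We use several standard tools. Estimating prices from a random sample of bidders is due to Goldberg, Hartline and Wright \cite{GHW01}. Combining this with a uniform item price and a grand-bundle auction is due to \cite{DNS}. Letting a bidder choose between the grand bundle and the posted prices follows the approach of \cite{Dob07}. The new ingredient is a truthful way to \emph{discard an attempt and start another}. In the mechanism that implements it, which we call a \emph{relay}, a bidder with a high value for $M$ cancels the purchases made before him, but his own options do not depend on whether he does so.

\subsection*{Limitations of the Relay}

Three limitations should be kept in mind.
\begin{enumerate}
\item The failure probability is small but positive. We do not obtain deterministic mechanisms with worst-case guarantees (see Section~\ref{sec:coins}).
\item We prove truthfulness in the standard sense, for the map from reported valuations to outcomes. If the queries are put to the bidders interactively, truthful answering is an ex-post equilibrium. We do not claim that it is dominant against arbitrary behavior inside the protocol, which is a stronger requirement \cite{Qiu26}.
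\item The black-box theorem needs subadditivity, and it loses a quadratic factor. We do not know whether either is necessary.
\end{enumerate}

\subsection*{Our Results}

\subsubsection*{Complement-Free Bidders}

The first theorem applies to any mechanism, without looking inside it (Section~\ref{sec:subadditive}).

\medskip\noindent\textbf{Theorem:} Consider a class of subadditive valuations that is closed under deleting items. Suppose it has a universally truthful mechanism that is an $\alpha$-approximation in expectation. Then for every $\varepsilon\in(0,1/2]$, it has a universally truthful mechanism that is an $O(\alpha^2\log^2(1/\varepsilon))$-approximation with probability $1-\varepsilon$. The new mechanism calls the old one at most $n$ times and makes polynomially many further queries.

\medskip\noindent With \cite{RS26} and \cite{AKS21}, the ratio is $O((\log\log m)^2\log^2(1/\varepsilon))$ for XOS bidders and $O((\log\log m)^6\log^2(1/\varepsilon))$ for subadditive bidders. Any future improvement in expectation carries over.

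\subsubsection*{General Bidders}

For general valuations the cost of amplification is additive, so a great deal of it is free (Section~\ref{sec:general}).

\medskip\noindent\textbf{Theorem:} For monotone valuations and every $\varepsilon\in(0,1/2]$, there is a universally truthful mechanism that makes polynomially many queries and is an $O(\sqrt m+\log(1/\varepsilon))$-approximation with probability $1-\varepsilon$.

\medskip\noindent Thus, at ratio $O(\sqrt m)$, the failure probability drops from $O(\log m/\sqrt m)$ to $2^{-\sqrt m}$. Neither theorem assumes that the market is large or that the scale of the values is known.

\subsection*{Organization}

Section~\ref{sec:warmup} presents the counting argument in a simple case and explains the obstacle to extending it. Section~\ref{sec:prep} defines the relay and states the lemmas common to both results. Sections~\ref{sec:subadditive} and~\ref{sec:general} treat subadditive and general bidders. Section~\ref{sec:coins} draws a consequence for deterministic mechanisms. The lemmas of Section~\ref{sec:prep} are proved in Appendix~\ref{apx:prep}.

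\section{Warm-Up: A Known Quota and No Large Bidders}
\label{sec:warmup}

Write $V_i=v_i(M)$ and $V=\max_iV_i$. Suppose that we are handed a quota $\theta$ that exceeds every $V_i$ but is far below $\opt$. Then high demand forces success, and no randomness is needed.

\begin{proposition}
Let $k\ge\sqrt m$, and suppose that $V<\theta$ and $\opt\ge 3k\theta$. Approach the bidders in any order, and let each buy a most profitable set of unsold items at price $\theta/k$ per item. Then the welfare is at least $\theta$.
\end{proposition}

\begin{proof}
Suppose the welfare is less than $\theta$. The revenue is then less than $\theta$, so fewer than $k$ items are sold. They meet fewer than $k$ bundles of an optimal allocation, and these bundles are worth less than $k\theta$ in total. Every other optimal bundle was available to its owner, and the total price of those bundles is at most $m\theta/k\le k\theta$. The bidders' total profit is therefore at least $3k\theta-k\theta-k\theta\ge\theta$, a contradiction.
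\end{proof}

In general, some bidders have $V_i\ge\theta$, and one of them may hold almost all of the welfare. A reliable mechanism must be prepared to sell him $M$, even if he is also offered item prices. Whether he takes $M$ then depends on what the earlier bidders left for him. Cancelling their purchases only when he takes $M$ would give them a reason to manipulate his choice. So we cancel their purchases whenever $V_i\ge\theta$, an event they cannot influence.

He may, however, turn down $M$ and buy something of little value. In that case we start again with the bidders after him, and we do so as often as necessary. We will see that it takes many such bidders to exhaust the demand. When there are many of them, one is almost certain to fall in a random half of the bidders who are offered only $M$, and he buys it.

\section{Amplification: Preparations}
\label{sec:prep}

This section turns the discussion above into a mechanism. Lemma~\ref{lem:relay} shows that it is truthful. Lemma~\ref{lem:amplify} reduces the analysis of its failure probability to markets with high demand.

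For $N'\subseteq N$, let $\opt(N')$ be the optimal welfare of the bidders in $N'$. Let $\lp(N')$ be the value of their configuration LP:
\[
\max\ \sum_{i\in N',\,S\subseteq M}x_{i,S}\,v_i(S)
\quad\text{s.t.}\quad
\sum_S x_{i,S}\le1\ \ \forall i\in N',\qquad
\sum_{i,\,S\ni j}x_{i,S}\le 1\ \ \forall j\in M,\qquad x\ge0 .
\]
Clearly $\opt(N')\le\lp(N')\le\lp(N)$. We use three known facts.
\begin{enumerate}[(F1)]
\item $\lp(N')$ can be computed with polynomially many value and demand queries \cite{NS06,BN09}.\footnote{As usual, the polynomial also depends on the number of bits in a value.}
\item If the valuations are subadditive, then $\lp(N')\le2\opt(N')$ \cite{Fei09}.
\item (Chernoff bound.) If $Z$ is a sum of independent random variables with values in $[0,c]$, then $\Pr[Z\le\E Z/2]\le\exp(-\E Z/(8c))$.
\end{enumerate}

\begin{definition}
A \emph{schedule} consists of the following, all chosen without looking at the reports:
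\begin{itemize}
\item a \emph{split} $(A,B)$, which is a partition of $N$ into two sets;
\item an ordered partition of $A$ into possibly empty groups $G_1,\dots,G_R$;
\item for all $r\in[R]$, $\theta>0$ and $X\subseteq M$, a deterministic truthful \emph{round auction} $\cM_r(\theta,X)$, which sells items of $M\setminus X$ to the bidders in $G_r$ and uses only their reports.
\end{itemize}
\end{definition}

Given a schedule and a parameter $\Lambda>0$, the \emph{relay} has three steps.

\paragraph{Step 1: The quota.}
Let $b$ be the bidder in $B$ with the largest $V_i$, with ties broken by index. Set
\[
\theta=\lp(B\setminus\{b\})/\Lambda .
\]
If $B$ is empty, there is no $b$ and $\theta=0$. A bidder $i\in N$ is \emph{large} if $V_i\ge\theta$. The \emph{rank} of a large bidder is $\theta$ if $V_i<2\theta$, and $V_i$ otherwise. List the bidders of $A\cup\{b\}$ group by group, by index within each group, and with $b$ last. Among the large bidders on this list, the last one of maximum rank is the \emph{leader}. If nobody is large, there is no leader.

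\paragraph{Step 2: The trial run.}
Nothing is actually sold in this step, and it is skipped if $\theta=0$. Start with $X=\emptyset$ and $W=0$. For $r=1,\dots,R$, round $r$ is as follows.
\begin{enumerate}[(a)]
\item If $G_r$ has two or more large bidders, halt.
\item Run $\cM_r(\theta,X)$. It gives each $i\in G_r$ a tentative bundle $S_i$ and a tentative payment $p_i$. Let $W_r=\sum_{i\in G_r}v_i(S_i)$.
\item If $G_r$ has no large bidder, add its tentative bundles to $X$, and add $W_r$ to $W$.
\item If $G_r$ has one large bidder $i$, halt if $V_i-\theta\ge v_i(S_i)-p_i$. Otherwise \emph{restart}: set $X=S_i$ and $W=v_i(S_i)$.
\item If $W\ge\theta$, halt.
\end{enumerate}
A round is \emph{reached} if the trial run begins it. The trial run is \emph{dry} if it gets through all $R$ rounds without halting.

\paragraph{Step 3: The outcome.}
A bidder $i\in G_r$ is \emph{invited} if all of the following hold:
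\begin{enumerate}[(i)]
\item round $r$ is reached;
\item no bidder other than $i$ in $G_r\cup\dots\cup G_R\cup B$ is large;
\item every bidder $i'\ne i$ has $V_{i'}<2\theta$.
\end{enumerate}
Bidders in $B$ are never invited. An invited bidder gets $M$ at price $\theta$ if $V_i-\theta\ge v_i(S_i)-p_i$, and gets $S_i$ at price $p_i$ otherwise. An uninvited bidder gets $M$ if he is the leader. He then pays his critical value, that is, the infimum of the reports $V_i$ with which he would be the leader. Everyone else gets nothing and pays nothing.

\begin{lemma}
\label{lem:relay}
For every schedule, the relay outputs a feasible allocation and is truthful. Moreover:
\begin{enumerate}
\item If $V\ge2\theta$, its welfare is at least $V/2$.
\item If $V<2\theta$, its welfare is at least $\theta$, except possibly when the trial run is dry and $B$ has no large bidder.
\end{enumerate}
\end{lemma}

It remains to make dry runs unlikely. Fix an integer $k\ge1$, which will govern the failure probability. The next notion plays the role that high-demand priced bundlings play in \cite{DFTW}. Note that $\theta$ is determined by the valuations, the split and $\Lambda$.

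\begin{definition}
For given valuations, a split $(A,B)$ has \emph{high demand} if $V<2\theta$, fewer than $k$ bidders are large, and
\[
\lp(A)\ge\Lambda\theta/4 .
\]
\end{definition}

\begin{lemma}
\label{lem:dry}
If the split has high demand and the trial run is dry, then $\sum_{r=1}^R\min\{W_r,\theta\}<2k\theta$.
\end{lemma}

A \emph{random relay} places each bidder in $A$ or $B$ by an independent fair coin. It then draws the groups and the round auctions from a distribution that may depend on the split, but not on the reports. By Lemma~\ref{lem:relay}, every random relay is universally truthful.

\begin{lemma}
\label{lem:amplify}
Fix the valuations and a random relay with $\Lambda\ge32k$. Suppose that, conditioned on any split with high demand, the trial run is dry with probability at most $\delta$. Then the welfare is at least $\lp(N)/(8\Lambda)$ with probability at least $1-3\cdot2^{-k}-\delta$.
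\end{lemma}

All three lemmas are proved in Appendix~\ref{apx:prep}.

\section{Black-Box Amplification with Subadditive Valuations}
\label{sec:subadditive}

Let $\mathcal V$ be a class of subadditive valuations that is closed under restriction to a subset of the items. Let $\cA$ be a universally truthful mechanism for $\mathcal V$. Assume that on every instance with at most $n$ bidders and at most $m$ items, its expected welfare is at least a $1/\alpha$ fraction of the optimum, where $\alpha\ge1$.

We use the following random relay. Set
\[
R=2\lceil8\alpha k\rceil,\qquad \Lambda=512R^2 .
\]
Assign every bidder $i\in A$ to a uniformly random group $G_{g(i)}$. Assign every item to a uniformly random one of $R$ parts $M_1,\dots,M_R$. Draw coins for $R$ copies of $\cA$. All of these choices are independent. The round auction $\cM_r(\theta,X)$ runs the $r$th copy on the bidders $G_r$ and the items $M_r\setminus X$. Once its coins are fixed, it is deterministic and truthful.

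The main step is the following bound.

\begin{lemma}
\label{lem:sub-dry}
Conditioned on any split with high demand, the trial run of this relay is dry with probability at most $2\cdot2^{-k}$.
\end{lemma}

We derive the theorem first and return to the lemma afterwards.

\begin{theorem}
\label{thm:sub}
For every integer $k\ge1$, there is a universally truthful mechanism for $\mathcal V$ that is an $O(\alpha^2k^2)$-approximation with probability at least $1-5\cdot2^{-k}$. It runs $\cA$ at most $n$ times and makes polynomially many further value and demand queries.
\end{theorem}

\begin{proof}
We have $\Lambda\ge32k$ and $\Lambda=O(\alpha^2k^2)$. The guarantee follows from Lemmas~\ref{lem:amplify} and~\ref{lem:sub-dry}, since $\lp(N)\ge\opt$. At most $n$ groups are non-empty. Apart from running $\cA$ on them, the relay solves one configuration LP, using (F1), and asks for the values $V_i$ and $v_i(S_i)$. The critical values are determined by $\theta$ and the $V_i$.
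\end{proof}

Universally truthful posted-price mechanisms with polynomially many queries achieve, in expectation, $\alpha=O(\log\log m)$ for XOS valuations \cite{RS26} and $\alpha=O((\log\log m)^3)$ for subadditive valuations \cite{AKS21}. Taking $k=\lceil\log_2(5/\varepsilon)\rceil$ gives the following.

\begin{corollary}
For every $\varepsilon\in(0,1/2]$, there are universally truthful mechanisms with polynomially many queries that achieve, with probability at least $1-\varepsilon$,
\begin{enumerate}
\item a ratio of $O((\log\log m)^2\log^2(1/\varepsilon))$ for XOS valuations;
\item a ratio of $O((\log\log m)^6\log^2(1/\varepsilon))$ for subadditive valuations.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Lemma~\ref{lem:sub-dry}]
Fix a split with high demand. This also fixes $\theta>0$. Let $\opt_r$ be the optimal welfare of allocating $M_r$ to $G_r$, and call round $r$ \emph{good} if $\opt_r\ge\theta$. We show that many rounds are good, and then that the good rounds generate too much welfare for a dry run.

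\medskip\noindent\emph{Many rounds are good.}
Let $(O_i)_{i\in A}$ be an optimal allocation of $M$ to $A$. By (F2) and high demand,
\[
\sum_{i\in A}v_i(O_i)\ge\Lambda\theta/8=64R^2\theta .
\]
Subadditivity gives $\sum_rv_i(O_i\cap M_r)\ge v_i(O_i)$. By symmetry, $\E[v_i(O_i\cap M_r)]\ge v_i(O_i)/R$ for each $r$.

For a fixed set $J$ of $R/2$ rounds, define
\[
Z_J=\sum_{i\in A}\mathbf 1[g(i)\in J]\cdot v_i(O_i\cap M_{g(i)}) .
\]
The $i$th term depends only on $g(i)$ and on the parts to which the items of $O_i$ are assigned. The sets $O_i$ are disjoint, so the terms are independent. They lie in $[0,2\theta]$, and
\[
\E Z_J\ge\frac12\cdot\frac1R\sum_{i\in A}v_i(O_i)\ge32R\theta .
\]
By (F3), $\Pr[Z_J\le16R\theta]\le e^{-2R}$.

Also $Z_J\le\sum_{r\in J}\opt_r$. So if no round of $J$ is good, then $Z_J<R\theta/2$. A union bound over $J$ shows that at least $R/2$ rounds are good, except with probability at most $2^Re^{-2R}\le2^{-R}\le2^{-k}$.

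\medskip\noindent\emph{The good rounds generate much welfare.}
Fix groups and parts for which at least $R/2$ rounds are good. When round $r$ begins, $X\subseteq M_1\cup\dots\cup M_{r-1}$, so $M_r\setminus X=M_r$. We may therefore define $W_r$ for every $r$, whatever the trial run does, as the welfare of the $r$th copy of $\cA$ on $(G_r,M_r)$. These variables are independent.

In a good round, $0\le W_r\le\opt_r$ and $\theta\le\opt_r$. Hence
\[
\E\left[\frac{\min\{W_r,\theta\}}{\theta}\right]\ge\E\left[\frac{W_r}{\opt_r}\right]\ge\frac1\alpha .
\]
So $\sum_r\min\{W_r,\theta\}/\theta$ is a sum of independent variables in $[0,1]$ with mean at least $R/(2\alpha)\ge8k$. By (F3), it is less than $2k$ with probability at most $e^{-k}$. By Lemma~\ref{lem:dry}, the trial run can be dry only in this event. Adding the two failure probabilities proves the lemma.
\end{proof}

\section{Amplification with General Valuations}
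\label{sec:general}

With complements, dividing the items into random parts can destroy all of the value. We instead let every round draw on the same items. Only few items are tentatively sold at any moment, so, as in Section~\ref{sec:warmup}, most of the demand is never blocked.

Let $k\ge\sqrt m$ be an integer and set $\Lambda=52k$. The groups are the single bidders of $A$, in uniformly random order. In $\cM_r(\theta,X)$, the bidder buys a most profitable subset of $M\setminus X$ at price $\theta/k$ per item, with ties broken in a fixed way. This round auction is truthful and takes one demand query.

\begin{lemma}
\label{lem:gen-dry}
Conditioned on any split with high demand, the trial run of this relay is dry with probability at most $2^{-k}$.
\end{lemma}

Again we give the consequence first.

\begin{theorem}
\label{thm:gen}
For monotone valuations and every integer $k\ge\sqrt m$, there is a universally truthful mechanism that makes polynomially many value and demand queries and has welfare at least $\opt/(416k)$ with probability at least $1-4\cdot2^{-k}$.
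\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:amplify} with $\delta=2^{-k}$, noting that $8\Lambda=416k$. The relay solves one configuration LP and makes a constant number of other queries per bidder.
\end{proof}

The choice $k=\lceil\sqrt m+\log_2(4/\varepsilon)\rceil$ gives the statement in the introduction.

\begin{proof}[Proof of Lemma~\ref{lem:gen-dry}]
Fix a split with high demand, and let $x$ be an optimal solution of the configuration LP of $A$. Define
\[
w_{i,S}=\frac{x_{i,S}}{2\theta}\cdot\max\Big\{0,\ v_i(S)-\frac{\theta|S|}{k}\Big\},
\qquad
w_i=\sum_Sw_{i,S}.
\]
Since $V<2\theta$, we have $w_{i,S}\le x_{i,S}$, and so $w_i\le1$. The item constraints give $\sum_{i,S}x_{i,S}|S|\le m\le k^2$. High demand gives $\lp(A)\ge13k\theta$. Therefore
\begin{equation}
\label{eq:total}
\sum_{i\in A}w_i\ge\frac{13k\theta-k\theta}{2\theta}=6k .
\end{equation}

For a set $X$ of items, divide $w_i$ into an available part and a conflicting part:
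\[
a_i(X)=\sum_{S:\,S\cap X=\emptyset}w_{i,S},\qquad
c_i(X)=\sum_{S:\,S\cap X\ne\emptyset}w_{i,S}.
\]
Consider the beginning of a reached round $r$. At that point $W<\theta$, and $X$ is the union of the bundles whose values make up $W$. Each of these bundles is worth at least its price to its buyer, so $|X|\theta/k\le W<\theta$. By the item constraints,
\begin{equation}
\label{eq:blocked}
\sum_{i\in A}c_i(X)\le\sum_{j\in X}\ \sum_{i,\,S\ni j}x_{i,S}\le|X|<k .
\end{equation}
Let $i$ be the bidder of round $r$, and write $a^r=a_i(X)$ and $c^r=c_i(X)$. His tentative profit is at least $\max\{0,v_i(S)-\theta|S|/k\}$ for every $S$ disjoint from $X$. Since $\sum_Sx_{i,S}\le1$, and his value is at least his profit,
\begin{equation}
\label{eq:gain}
W_r\ge2\theta a^r .
\end{equation}

Let $Q_r$ be the set of bidders of $A$ who are not among the first $r-1$. Call round $r$ \emph{busy} if it is reached and $\sum_{i\in Q_r}w_i\ge3k$. Condition on the first $r-1$ bidders and their order. This determines whether round $r$ is busy and, if so, the current set $X$. The bidder of round $r$ is uniform in $Q_r$. In a busy round, \eqref{eq:blocked} gives
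\[
\sum_{i\in Q_r}a_i(X)\ge2k\ge2\sum_{i\in Q_r}c_i(X),
\]
so the conditional expectations satisfy $\E a^r\ge2\,\E c^r$.

On the triangle $\{a,c\ge0,\ a+c\le1\}$ we have $2^{c-a}\le1+c-a/2$, because the left side is convex and the two sides agree at the three vertices. So in a busy round the conditional expectation of $2^{c^r-a^r}$ is at most $1$. Taking the rounds one at a time, we get
\begin{equation}
\label{eq:mart}
\E\big[2^{\Delta}\big]\le1,\qquad\text{where }\ \Delta=\sum_{r\text{ busy}}(c^r-a^r).
\end{equation}

Now suppose that the trial run is dry. All rounds are reached, so the busy rounds form a prefix of the order, and the bidders after this prefix have total weight less than $3k$. By \eqref{eq:total},
\[
\sum_{r\text{ busy}}(a^r+c^r)>3k .
\]
Each group is a single bidder, so $W_r\le W<\theta$ at the end of every round $r$. Lemma~\ref{lem:dry} thus gives $\sum_rW_r<2k\theta$, and \eqref{eq:gain} gives $\sum_ra^r<k$. It follows that $\Delta>3k-2k=k$. By \eqref{eq:mart} and Markov's inequality, this has probability at most $2^{-k}$.
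\end{proof}

\section{Deterministic Mechanisms: Are the Coins Needed?}
\label{sec:coins}

We do not show how to remove the coins in the worst case. Our results do limit what a hard distribution for deterministic mechanisms can look like.

\begin{proposition}
Let $k\ge\sqrt m$ be an integer, and let $\mathcal D$ be any distribution over profiles of monotone valuations, possibly with correlations. There is a deterministic mechanism with polynomially many queries that is truthful on all profiles, and is a $416k$-approximation with probability at least $1-4\cdot2^{-k}$ over $\mathcal D$. In particular, for every set of fewer than $2^{k-2}$ profiles, one such mechanism is a $416k$-approximation on all of them.
\end{proposition}

\begin{proof}
The mechanism of Theorem~\ref{thm:gen} is a distribution over finitely many deterministic truthful mechanisms. By averaging, one of them fails with probability at most $4\cdot2^{-k}$ over $\mathcal D$. For the last statement, take $\mathcal D$ to be uniform on the given set.
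\end{proof}

So any distributional lower bound of $\omega(\sqrt m)$ for deterministic truthful mechanisms must be sensitive to events of probability at most $2^{-\sqrt m}$. The same averaging applies to Theorem~\ref{thm:sub}. It would be interesting to know whether the loss in that theorem can be made linear in $\alpha$ and $k$, and whether black-box amplification is possible in the presence of complements.

\appendix
\section{Missing Proofs: Preparations}
\label{apx:prep}

\begin{proof}[Proof of Lemma~\ref{lem:relay}]
We first prove feasibility and the welfare bounds, for an arbitrary profile of reports.

Suppose that $V\ge2\theta$. Some bidder of $A\cup\{b\}$ has value $V$ for $M$, so there is a leader $\ell$, and $V_\ell=V$. No other bidder is invited: if $\theta=0$ then no round is reached, and otherwise condition (iii) fails. Hence only $\ell$ receives items. Either he gets $M$, or he is invited and gets a bundle with
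\[
v_\ell(S_\ell)\ge v_\ell(S_\ell)-p_\ell>V-\theta\ge V/2 .
\]

Now suppose that $V<2\theta$. Then $\theta>0$, and condition (iii) holds for everyone. All large bidders have rank $\theta$, so the leader is the last large bidder on the list. Note that $B$ contains a large bidder exactly when $b$ is large, in which case $b$ is the leader. Note also that an invited bidder who is not large gets $S_i$, because $V_i-\theta<0\le v_i(S_i)-p_i$. There are four cases.
\begin{enumerate}
\item \emph{The leader is $b$.} By (ii), nobody is invited. Bidder $b$ alone gets $M$, and the welfare is at least $\theta$.

\item \emph{The leader $\ell\in G_r$ is uninvited.} There is no large bidder in a later group or in $B$. So either round $r$ is not reached, or $G_r$ has a second large bidder. Either way, no round after $r$ is reached, so no bidder of a later group is invited. The other bidders of $G_1,\dots,G_r$ are uninvited by (ii). Thus $\ell$ alone gets $M$, and the welfare is at least $\theta$.

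\item \emph{The leader $\ell\in G_r$ is invited and gets $M$.} The trial run halts in part (d) of round $r$. As in the previous case, nobody else is invited, and the welfare is at least $\theta$.

\item \emph{The leader $\ell\in G_r$ is invited and gets $S_\ell$, or there is no leader.} If there is no leader, put $r=0$. There is no large bidder in $B$ or in any group after $G_r$. The invited bidders are exactly $\ell$, if he exists, and all bidders of the reached rounds after $r$. Each of them gets his tentative bundle, and nobody else gets anything.

If $\ell$ exists, the trial run restarts in round $r$ with $X=S_\ell$. It never restarts after round $r$, and each later round sells only items outside the current $X$. So the allocated bundles are disjoint, and the welfare is the final value of $W$. In this case the trial run can halt only in part (e). Hence the welfare is at least $\theta$ unless the run is dry.
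\end{enumerate}

We turn to truthfulness. Fix the reports of all bidders other than $i$.

Let $i\in G_r$. His report does not affect $\theta$, which other bidders are large, or the first $r-1$ rounds. So it does not affect whether he is invited, or the set $X$ with which round $r$ begins.

If he is invited, then $G_r$ has no other large bidder, and the same auction $\cM_r(\theta,X)$ is run whatever he reports. Any report gives him either $M$ at price $\theta$, or his outcome in $\cM_r(\theta,X)$ under that report. Since $\cM_r(\theta,X)$ is truthful, the latter is no better for him than his outcome there under the true report. The true report gives him the better of that outcome and $M$ at price $\theta$, so it is optimal.

If he is uninvited, he gets $M$ exactly when he is the leader. This depends on his report only through $V_i$, and raising $V_i$ cannot stop him from being the leader. With the critical-value payment, he faces a take-it-or-leave-it offer for $M$ at a price that does not depend on his report.

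Finally, let $i\in B$, and put $\theta_i=\lp(B\setminus\{i\})/\Lambda$. This number does not depend on his report, and it equals $\theta$ whenever $i=b$. He gets $M$ exactly when $i=b$ and he is the leader under the quota $\theta_i$. Both conditions depend on his report only through $V_i$, and both are preserved when $V_i$ rises. So he too faces a take-it-or-leave-it offer.

In all cases the payment is non-negative, and so is the profit of a truthful bidder.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dry}]
At most $k-1$ rounds contain a large bidder. Together they contribute at most $(k-1)\theta$ to the sum. The other rounds form at most $k$ blocks of consecutive rounds. Within a block, every $W_r$ is added to $W$ and there is no restart. Since the run is dry, $W$ stays below $\theta$. So each block contributes less than $\theta$, and the total is less than $2k\theta$.
\end{proof}

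\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Let $L=\lp(N)$. Every split has $\theta\le L/\Lambda$. If $V\ge2L/\Lambda$, then always $V\ge2\theta$, and by Lemma~\ref{lem:relay} the welfare is always at least $V/2\ge L/\Lambda$. So assume that $V<2L/\Lambda$. In particular $0<V<L/16$.

Let $x$ be an optimal solution of the configuration LP of $N$. Put $f_i=\sum_Sx_{i,S}v_i(S)\in[0,V]$ and $f(N')=\sum_{i\in N'}f_i$. Restricting $x$ to $N'$ shows that $\lp(N')\ge f(N')$. Each of $f(A)$ and $f(B)$ is a sum of independent variables in $[0,V]$ and has mean $L/2$. By (F3), each is at most $L/4$ with probability at most
\[
\exp\big(-L/(16V)\big)\le\exp(-\Lambda/32)\le2^{-k}.
\]
If $n\ge k$, fix a set $T$ of $k$ bidders with the largest values $V_i$. It is disjoint from $B$ with probability $2^{-k}$. So, except with probability $3\cdot2^{-k}$, the split has $f(A)>L/4$, $f(B)>L/4$ and, if $n\ge k$, $T\cap B\ne\emptyset$. Fix such a split. Then
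\[
\theta\ge\frac{f(B)-V}{\Lambda}\ge\frac{L}{8\Lambda}
\qquad\text{and}\qquad
\lp(A)\ge\frac L4\ge\frac{\Lambda\theta}{4}.
\]
It suffices to show that the welfare is at least $\theta$ with conditional probability at least $1-\delta$. We apply Lemma~\ref{lem:relay} in each of three cases.
\begin{itemize}
\item If $V\ge2\theta$, the welfare is at least $V/2\ge\theta$.
\item If $V<2\theta$ and at least $k$ bidders are large, then every bidder of $T$ is large. So $B$ has a large bidder, and the welfare is at least $\theta$.
\item Otherwise the split has high demand. The welfare is at least $\theta$ unless the trial run is dry, which has conditional probability at most $\delta$. \qedhere
\end{itemize}
\end{proof}

\end{document}
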